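\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Many-Body Solitons of the Calogero-Sutherland Model at Critical Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the solitons of Bhaduri and Suzuki from the $N$-body
Calogero-Sutherland Hamiltonian, at fixed $\hbar$ and without a one-body
ansatz. For a negative statistical parameter $\alpha$ of order $1/N$, these
solitons and their zero-width limits are the only nonuniform profiles of
vanishing energy per particle, and each lump holds $1/|\alpha|$ particles.
On the line we construct states with Lorentzian density and find their
evolution up to times of order $N$. On the circle, for $\alpha=-1/r$ and
$N=nr$, we find the lowest band of levels exactly. We prove that for large $r$
this band is the quantized family of $n$-lump solitons, with zero-point energy
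$(n^3-n)/3$, and that this description holds uniformly for all times.
\end{abstract}
\maketitle

Over the past three decades, solitons of the Calogero-Sutherland
model~\cite{cs} (CSM) have been studied mainly through equations for a
continuous density. One line of work uses the collective
field~\cite{poly,abj,sen}. Another starts from a one-body Schr\"odinger
equation. Bhaduri and Suzuki~\cite{bs} postulated a self-interaction and a
modified kinetic energy, and for coupling $g$ arrived at
\begin{equation}
\frac{\rho'}{\rho}=-8g\,{\rm P}\!\int\frac{\rho(y)\,dy}{x-y}
\label{bs}
\end{equation}
and its periodic analogue. Their solutions, which go back to Satsuma and
Mimura~\cite{sm}, carry a charge $1/(4g)$ per lump. They are multiples of the
probability densities
\begin{equation}
\rho_{b,c}(x)=\frac1\pi\,\frac{c}{(x-b)^2+c^2}\quad(c>0),\qquad
\rho_a(x)=\frac1{2\pi}\,\frac{1-|a|^2}{|e^{inx}-a|^2}\quad(|a|<1)
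\label{profiles}
\end{equation}
on the line and on a circle of circumference $2\pi$. Much more is now known at
this level. The positive solutions of finite charge on the line have been
classified~\cite{liouville}. They are the ground-state densities of the
Calogero-Moser derivative Schr\"odinger equation~\cite{abw,gl}, whose
multisolitons have been compared with classical particles~\cite{wang}. We know
of no proof, however, that states of the quantum $N$-body system carry these
profiles. Sen and Bhaduri~\cite{sen}, working with a positive statistical
parameter, rejected the isolated Lorentzian as a solution of the CSM, because
it holds too few particles for the collective field to apply.

In this paper we work with the $N$-body Hamiltonian itself, and take the
statistical parameter $\alpha$ small and negative. We find that the profiles
(\ref{profiles}), and the number of particles in a lump, are then forced on
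states of low energy. We construct the soliton states, first on the line and
then on the circle, and derive the Schr\"odinger equation obeyed by the
parameters $(b,c)$ or $a$. Treating soliton parameters as quantum coordinates
is an old idea~\cite{gs}, and the resulting spreading is familiar for bosons
with contact attraction~\cite{lh}. A related symmetry breaking has been studied
for the classical logarithmic gas on the sphere~\cite{abs}. Our one substantial
outside ingredient is a theorem of Feigin, Jimbo, Miwa and Mukhin~\cite{fjmm},
which is quoted below.

We begin by defining the model. Set $\hbar=2m=1$, and let $d(x)=|x|$ on the
line and $d(x)=|2\sin(x/2)|$ on the circle. For $N$ bosons,
\begin{equation}
H=-\sum_j\partial_j^2+\sum_{i<j}\frac{2g}{d(x_i-x_j)^2}-E_J,
\qquad g=\alpha(\alpha-1),
\end{equation}
where $E_J=0$ on the line and $E_J=\alpha^2N(N^2-1)/12$ on the circle. We take
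$-1/2<\alpha<0$, so that $g>0$. Write the wave function as $\Psi=J\Phi$, with
$J=\prod_{i<j}d(x_i-x_j)^\alpha$. Then $H\Psi=-JL\Phi$ and the energy is
$Q(\Phi)$, where
\begin{equation}
L\Phi=J^{-2}\nabla\cdot(J^2\nabla\Phi),\qquad
Q(\Phi)=\int|\nabla\Phi|^2J^2dx .
\end{equation}
We shall work with $\Phi$, so that many-body norms and averages include the
weight $J^2$.

Collisions of several particles need care, and we treat them by the sector
method of Hepp~\cite{hepp}. Near a given configuration, order the particles and
consider the small gaps between neighbours. To each such gap attach a block
$B$, the longest run of consecutive particles in which this gap is the largest.
Blocks are nested or disjoint, and the neighbourhood splits into finitely many
sectors according to the family of blocks. In a sector, write the gap attached
to $B$ as $\prod_{B'\supseteq B}t_{B'}$, with $0<t_{B'}<1$. The distance between
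two particles is then comparable to the product of the $t_B$ over the blocks
containing both. Apart from the positions of the clusters, and up to bounded
factors,
\begin{equation}
J^2dx\asymp\prod_B t_B^{(|B|-1)(1+\alpha|B|)}\,\frac{dt_B}{t_B}.
\label{count}
\end{equation}
Thus $J^2$ is locally integrable except where at least $1/|\alpha|$ particles
coincide.

Let ${\cal D}$ be the space of smooth symmetric functions whose support is
compact and avoids those configurations. If $X$ is a smooth,
permutation-covariant vector field with such a support, then $X_i-X_j$ vanishes
at $x_i=x_j$, so $X\cdot\nabla\log J$ is smooth. Hence $L$ preserves ${\cal D}$.
Inserting a cutoff function of $J^{1/\alpha}/\delta$ and letting $\delta\to0$
also gives $\int\nabla\cdot(J^2X)\,dx=0$, so we may integrate by parts. We
define $H\ge0$ as the Friedrichs extension of $-L$ on ${\cal D}$. By
mollification, its form domain contains the symmetric Lipschitz functions with
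the same kind of support.

We now ask which densities a state of low energy can have. A measurement of all
positions yields the random measure $\mu=N^{-1}\sum_j\delta_{x_j}$. Call $F$
collective if it is a polynomial, with bounded degree and coefficients, in a
fixed finite set of averages $\int f\,d\mu$, where each $f$ is smooth and
bounded together with its derivatives. The gradient and the Hessian matrix of
such an $F$ obey
\begin{equation}
|\nabla F|\le CN^{-1/2},\qquad \|F''\|\le C/N .
\label{coll}
\end{equation}
Here and below $C$ denotes constants independent of $N$. If $F$ and $LF$ are
collective and $\Phi\in{\cal D}$ is normalized, then
\[
\|(LF)\Phi\|^2=-\int\nabla F\cdot\nabla\big(\overline{LF}\,|\Phi|^2\big)J^2dx
\le\frac CN+\frac{C}{\sqrt N}\,\|(LF)\Phi\|\,Q(\Phi)^{1/2}.
\]
Therefore, for every normalized state in the form domain,
\begin{equation}
\|(LF)\Phi\|^2\le C\,\frac{1+Q(\Phi)}{N}.
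\label{unc}
\end{equation}
Suppose that $N\alpha\to\beta<0$ and $Q=o(N)$. Measures of mass at most one
form a compact set in the vague topology, so the law of $\mu$ converges along
subsequences. By a limiting profile we mean a measure drawn from such a limit
law. By Eq.~(\ref{unc}), it almost surely obeys the limit of the equation
$LF=0$.

On the line we take for $F$ the function $G(z)=\int d\mu(x)/(z-x)$, with $z$ in
a countable dense subset of the upper half-plane. With $u_j=1/(z-x_j)$ one has
$(u_i^2-u_j^2)/(x_i-x_j)=u_iu_j(u_i+u_j)$, which gives
\begin{equation}
LG=(1-\alpha)\,\partial_z^2G-2N\alpha\,G\,\partial_zG .
\end{equation}
Since $G$ and $\partial_zG$ vanish as $z\to i\infty$, a limiting profile obeys
$\partial_zG=\beta G^2$. Hence $G=0$, or $G=|\beta|^{-1}(z-b+ic)^{-1}$ with $b$
real and $c\ge0$.

On the circle, put $z_j=e^{ix_j}$, $D_j=z_j\partial/\partial z_j$ and
$m_k=N^{-1}\sum_jz_j^k$. Then
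\begin{equation}
-L=\sum_jD_j^2+\alpha\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(D_i-D_j).
\label{Lz}
\end{equation}
We use the generating function of the one-row Jack polynomials~\cite{stanley},
\begin{equation}
\tau(\zeta)=\prod_j(1-\zeta z_j)^{-\alpha}
=\exp\Big(N\alpha\sum_{k\ge1}\frac{m_k\zeta^k}{k}\Big)=\sum_{k\ge0}\tau_k\zeta^k .
\end{equation}
For $\xi_j=\zeta z_j/(1-\zeta z_j)$ we have $D_j\tau=\alpha\xi_j\tau$,
$D_j\xi_j=\xi_j+\xi_j^2$ and
$\frac{z_i+z_j}{z_i-z_j}(\xi_i-\xi_j)=\xi_i+\xi_j+2\xi_i\xi_j$. It follows that
$-L\tau=[(\zeta\partial_\zeta)^2+\alpha(N-1)\zeta\partial_\zeta]\tau$, that is,
\begin{equation}
-L\tau_k=k\,[k+\alpha(N-1)]\,\tau_k .
\label{tauk}
\end{equation}
A limiting profile therefore has $(k+\beta)\tau_k=0$ for all $k\ge1$. Either
$\tau=1$, or $\beta=-n$ and $\tau=1-a\zeta^n$. In the second case $m_{kn}=a^k$
for $k\ge1$, and the moments of order not divisible by $n$ vanish. These are
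the moments of $\rho_a$. We have proved the following.

{\em (A) Let $N\alpha\to\beta<0$, and consider any normalized states of energy
$o(N)$. On the line, a limiting profile is almost surely either zero or
$|\beta|^{-1}\rho_{b,c}$. On the circle it is uniform unless $-\beta$ is an
integer $n$, and in that case it is $\rho_a$. The point-mass limits $c=0$ and
$|a|=1$ are included.}

In both geometries a lump has mass $1/|\beta|$, and so contains $1/|\alpha|$
particles to leading order.

We next show that solitons of finite width do occur, starting with the line and
$\alpha=-1/N$. In Eq.~(\ref{count}) the block of all $N$ particles has exponent
zero, and all smaller blocks have positive exponents. Describe a configuration
by a centre $b$, a width $c$ and a shape, the shape being its class under
translations and dilations. By homogeneity,
\begin{equation}
J^2dx=Z\,db\,\frac{dc}{c}\,d\omega,
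\label{factor}
\end{equation}
where $Z<\infty$ and $\omega$ is a probability measure on shapes. Any covariant
definition of centre and width gives the same $Z$ and $\omega$, because
$db\,dc/c$ is invariant under $(b,c)\to(b+cb',cc')$.

Let $x_\mu(u)$, $0<u<1$, be the quantile function of $\mu$. For
$0<\epsilon\le1/4$ we choose
\begin{equation}
b_\epsilon=\frac1{1-2\epsilon}\int_\epsilon^{1-\epsilon}x_\mu(u)\,du,\qquad
c_\epsilon=\kappa\int_{\epsilon/2}^{\epsilon}[x_\mu(1-u)-x_\mu(u)]\,du,
\end{equation}
where $1/\kappa=2\int_{\epsilon/2}^\epsilon\cot\pi u\,du>1/3$. These functionals
are weakly continuous on probability measures, and return $(b,c)$ on
$\rho_{b,c}$. They are linear in the ordered positions. Reversing the order
leaves the coefficients of $b_\epsilon$ unchanged and changes the sign of those
of $c_\epsilon$. This and the Schwarz inequality give
\begin{equation}
\nabla b_\epsilon\cdot\nabla c_\epsilon=0,\qquad
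|\nabla b_\epsilon|^2\le\frac{1+4\epsilon}N,\qquad
|\nabla c_\epsilon|^2\le\frac{9\epsilon}N .
\label{grads}
\end{equation}
By Eq.~(\ref{factor}), the map
$V_\epsilon\phi=Z^{-1/2}\phi(b_\epsilon,c_\epsilon)$ is an isometry from
$L^2(db\,dc/c)$ into the $N$-body space.

Take $\phi$ normalized and smooth, with compact support in $c>0$. Then
$V_\epsilon\phi$ is Lipschitz and vanishes near the total collision. A cutoff
at large $|x|$ shows that it lies in the form domain, and Eq.~(\ref{grads})
gives $Q=O(1/N)$. On its support $b_\epsilon$ and $c_\epsilon$ are bounded, so
a mass of at least $1-2\epsilon$ lies in a fixed interval. By (A), a limiting
profile is then some $\rho_{b,c}$ of full mass. The convergence is therefore
weak, and the continuity of $c_\epsilon$ excludes $c=0$. Consequently $\mu$,
translated and dilated so that $(b_\epsilon,c_\epsilon)=(0,1)$, tends in
probability to $\rho_{0,1}$. This is a property of $\omega$ alone.

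By dominated convergence in Eq.~(\ref{factor}), this property has two
consequences. The first is that in the state $V_\epsilon\phi$ the measure $\mu$
tends in law to $\rho_{b,c}$, with $(b,c)$ distributed as $|\phi|^2db\,dc/c$.
The second is that $\|V_\epsilon\phi-V_{1/4}\phi\|\to0$, because
$(b_\epsilon,c_\epsilon)\to(0,1)$ in probability when
$(b_{1/4},c_{1/4})=(0,1)$. Since the maps are isometries, both extend to all
$\phi$, uniformly on compact subsets of $L^2$.

To find the evolution, let $K=-i\sum_j\partial_j$. It commutes with $H$, and
$H_{\rm rel}=H-K^2/N$ is nonnegative. Also
$KV_\epsilon=V_\epsilon(-i\partial_b)$. For smooth $\phi$ of compact support,
Eq.~(\ref{grads}) thus gives
$\langle H_{\rm rel}\rangle\le9\epsilon\|\nabla\phi\|^2/N$. From
$|e^{i\theta}-1|^2\le2|\theta|$ we obtain
\begin{equation}
\|e^{-itH}V_\epsilon\phi-V_\epsilon e^{it\partial_b^2/N}\phi\|^2
=\|(e^{-itH_{\rm rel}}-1)V_\epsilon\phi\|^2
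\le\frac{18\,\epsilon\,|t|}{N}\,\|\nabla\phi\|^2 .
\end{equation}
For $|t|\le TN$ the functions $e^{it\partial_b^2/N}\phi$ lie in a fixed compact
set. We may therefore replace $V_\epsilon$ by $V=V_{1/4}$ as $N\to\infty$, then
let $\epsilon\to0$, and finally approximate a general $\phi$. The result is as
follows.

{\em (B) On the line with $\alpha=-1/N$, for every $\phi\in L^2(db\,dc/c)$,
every bounded weakly continuous function ${\cal O}$ and every $T>0$,}
\begin{gather}
\langle V\phi,{\cal O}(\mu)V\phi\rangle\to
\int{\cal O}(\rho_{b,c})\,|\phi(b,c)|^2\,\frac{db\,dc}{c},\\
\sup_{|t|\le TN}\|e^{-itH}V\phi-Ve^{it\partial_b^2/N}\phi\|\to0 .
\end{gather}
Thus the soliton keeps its shape and width, while its centre moves as a free
particle with the total mass.

We turn to the circle, and take $\alpha=-1/r$ and $N=nr$, with integers $r\ge3$
and $n\ge1$. The usual ground state $\Phi=1$ is now not normalizable. Let
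${\cal I}$ be the ideal of symmetric Laurent polynomials in the $z_j$ that
vanish whenever $r$ variables coincide. Call a sequence of integers
$\lambda_1\ge\dots\ge\lambda_N$ admissible if
$\lambda_j-\lambda_{j+r-1}\ge2$ for all $j$. The theorem of Ref.~\cite{fjmm}
(Secs.~2 and 4.1) holds for any number of variables. It states that the Jack
polynomials $P_\lambda$ with admissible $\lambda$ are regular at $\alpha=-1/r$
and form a basis of ${\cal I}$. It is given there for ordinary polynomials and
$\lambda_N\ge0$, and multiplying by powers of $z_1\cdots z_N$ removes this
restriction. Each $P_\lambda$ is the symmetric monomial of type $\lambda$ plus
monomials lower in the dominance order, and
\begin{equation}
-LP_\lambda=E_\lambda P_\lambda,\qquad
E_\lambda=\sum_j\lambda_j^2-\frac1r\sum_{j<l}(\lambda_j-\lambda_l).
\label{jack}
\end{equation}
The same polynomials describe the Read-Rezayi quantum Hall states~\cite{rr}.

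We must check that they are eigenstates of $H$. Square integrability in the
rational case is due to Etingof and Stoica~\cite{es}, but we also need finite
energy. Let $f\in{\cal I}$, and expand it about a point where $\ell\ge r$
variables coincide, with the others held fixed. Each homogeneous term is
symmetric in the $\ell$ variables and vanishes when $r$ of them coincide. By
the quoted theorem its degree is at least
$o_\ell=2\sum_{i=0}^{\ell-1}\lfloor i/(r-1)\rfloor$. As a function of the sector
variables, $f$ is analytic and divisible by each $t_B^{o_{|B|}}$, and the
components of $\nabla f$ lose at most one power of each. The distance $\delta$
to the $r$-fold collisions is at least a constant times $\prod_{|B|\ge r}t_B$.
Hence
\begin{equation}
|\nabla f|+\frac{|f|}{\delta}\le{\rm const}\prod_{|B|\ge r}t_B^{\,o_{|B|}-1}.
\end{equation}
When the square of this bound is inserted in Eq.~(\ref{count}), a block of size
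$\ell\ge r$ has exponent $2o_\ell-2+(\ell-1)(1-\ell/r)$. This equals $2$ at
$\ell=r$, and grows by $4\lfloor\ell/(r-1)\rfloor+1-2\ell/r>0$ when $\ell$
increases by one. So $f$, $\nabla f$ and $f/\delta$ have finite norm. Cutting
off at small $\delta$ shows that $f$ is in the form domain, and integration by
parts against ${\cal D}$ gives $Hf=-Lf$. Finally, ${\cal I}$ is dense, since it
contains all symmetric Laurent multiples of $\prod_{i<j}|z_i-z_j|^2$.
Equation~(\ref{jack}) therefore gives the complete spectrum.

To locate the lowest levels, let $A_i$ be the number of parts $\lambda_j\ge i$.
Admissibility means that $A_i-A_{i+2}\le r-1$ for all $i$, and
\begin{equation}
E_\lambda=\sum_{i\in\mathbb Z}
\Big[(2i-1)(A_i-N{\bf 1}_{i\le0})-\frac{A_i(N-A_i)}r\Big].
\end{equation}
Let ${\cal E}(\lambda)$ be the sum of the terms with $i\equiv n\pmod2$. The
other terms add up to ${\cal E}(\lambda^*)$, where
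$\lambda^*=(-\lambda_N,\dots,-\lambda_1)$ has $A^*_i=N-A_{1-i}$. Write
$A_{n-2j}=s_j$ for $j<0$, $A_{n-2j}=jr+v_j$ for $0\le j<n$, and
$A_{n-2j}=N-s_j$ for $j\ge n$. All $s_j$ are nonnegative integers, and
substitution gives
\begin{align}
{\cal E}(\lambda)={}&\sum_{j<l}(v_j-v_l)+\frac1r\sum_jv_j^2
+\frac1r\sum_js_j^2\nonumber\\
&+\sum_{j<0}(n-1-4j)\,s_j+\sum_{j\ge n}(4j+1-3n)\,s_j .
\end{align}
There is no constant term. Indeed, the (inadmissible) sequence with $r$ parts
equal to each of $n-1,n-3,\dots,1-n$ has $v=s=0$ and $\lambda^*=\lambda$, and
for it Eq.~(\ref{jack}) gives $E_\lambda=0$.

Admissibility requires $v_j-v_{j+1}\ge1$ and $v_{n-1}\ge1-s_n$. Hence
${\cal E}\ge(n^3-n)/6$. The excess is at least one, unless all $s_j=0$ and
$v_j=p+n-j$ for an integer $p\ge0$. The same applies to $\lambda^*$, with an
integer $q\ge0$. When both exceptions hold, all parts lie in $[-n,n]$ and
\begin{equation}
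A_{n-2j}=j(r-1)+n+p,\qquad A_{n-1-2j}=(j+1)(r-1)-q\qquad(0\le j<n).
\end{equation}
These numbers define an admissible sequence $\lambda(p,q)$ whenever $n+p+q<r$,
and in particular whenever $(p+n)^2+(q+n)^2<r$. It has $n+p$ parts equal to $n$
and $n+q$ parts equal to $-n$. We thus have a result that is exact for finite
$N$.

{\em (C) Let $\alpha=-1/r$, $N=nr$ and $E_*=(n^3-n)/3$. The levels of $H$ below
$E_*+1$, counted with multiplicity, are precisely those of the numbers
\begin{equation}
E_{pq}=E_*+\frac1r\sum_{j=1}^n\big[(p+j)^2+(q+j)^2\big],\qquad p,q=0,1,2,\dots,
\label{band}
\end{equation}
that lie below $E_*+1$. The level $E_{pq}$ has momentum $n(p-q)$.}

We call these levels the band, and denote their normalized eigenfunctions by
$\Phi_{pq}$. They are orthogonal, since any two differ in energy or momentum.
For the same reason $\overline{\Phi}_{pq}$ is proportional to $\Phi_{qp}$, and
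we take $\Phi_{00}$ real. Note that
\begin{equation}
E_{pq}-E_{00}=\frac{n^2}{N}\big[p(p+n+1)+q(q+n+1)\big].
\label{spacing}
\end{equation}

It remains to identify the band with the solitons. From now on $n$ is fixed and
$r\to\infty$. Define $a=-\tau_n$, a homogeneous polynomial of degree $n$ in the
$z_j$. By (A), the limiting profiles of band states are the $\rho_a$, so we need
the distribution of $a$.

We first obtain a selection rule. For a sequence of exponents $\eta$, let
$S(\eta)=\sum_j\max(1-n-\eta_j,0)$, so that $S(\lambda(p,q))=n+q$. By convexity,
$S$ does not increase when $\eta$ is lowered in the dominance order. Nor does
it increase when an exponent is raised. All monomials of $a^k\Phi_{pq}$
therefore have $S\le n+q$. So do all $P_\eta$ in its expansion, for otherwise a
maximal $\eta$ with $S(\eta)>n+q$ would leave an uncancelled monomial. Hence
$\langle\Phi_{p'q'},a^k\Phi_{pq}\rangle$ vanishes unless $q'\le q$. Up to a
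phase this element equals $\langle\Phi_{qp},a^k\Phi_{q'p'}\rangle$, so $p\le p'$
is also needed. Momentum conservation adds $p'-q'=p-q+k$. Within the band, then,
\begin{equation}
a:\ (p,q)\to(p+1,q),\,(p,q-1),\qquad
\bar a:\ (p,q)\to(p,q+1),\,(p-1,q),
\label{select}
\end{equation}
and the band component of $a^p\Phi_{00}$ is a multiple of $\Phi_{p0}$.

Next we bound the component outside the band. Let $f$ be a fixed polynomial in
$a$ and $\bar a$. The $\tau_k$ and $\bar\tau_k$ generate the same polynomials
as the moments, and $\nabla m_k\cdot\nabla m_l=-kl\,m_{k+l}/N$. By
Eq.~(\ref{tauk}), $L$ therefore maps collective polynomials in the moments to
collective polynomials in the moments. Since $La=-n^2a/N$, even $NLf$ is
collective, so $|L^2f|\le C/N$. Direct differentiation gives the virial
identity
\begin{equation}
[L,[L,f]]\,\Phi=4J^{-2}\nabla\cdot(J^2f''\nabla\Phi)+(L^2f)\,\Phi .
\end{equation}
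For $\Phi=\Phi_{pq}$, with $p$ and $q$ fixed, the left side is
$(H-E_{pq})^2f\Phi_{pq}$. Let $\chi$ be the part of $f\Phi_{pq}$ outside the
band. We take the scalar product with $\chi$, and integrate by parts after
approximating $\chi$ from ${\cal D}$. Equation~(\ref{coll}) then yields
\[
\|(H-E_{pq})\chi\|^2\le\frac CN\big[Q(\chi)+\|\chi\|^2\big]^{1/2}
\le\frac{C'}N\,\|(H-E_{pq})\chi\| .
\]
The last step uses $H-E_{pq}\ge1/2$ outside the band, which holds for large $r$
by (C). Thus
\begin{equation}
\|\chi\|=O(N^{-1}),\qquad\langle\chi,(H-E_{pq})\chi\rangle=O(N^{-2}).
\label{leak}
\end{equation}

A sum rule now fixes the ground-state moments $M_p=\|a^p\Phi_{00}\|^2$. Since
$\Phi_{00}$ is a real eigenfunction,
\begin{equation}
\langle a^p\Phi_{00},(H-E_{00})a^p\Phi_{00}\rangle
=p^2\int|a|^{2p-2}|\nabla a|^2\,\Phi_{00}^2J^2dx .
\end{equation}
By Eqs.~(\ref{spacing}) and (\ref{leak}), the left side is
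$(n^2/N)\,p(p+n+1)M_p+O(N^{-2})$. On the right, $a-m_n$ is a polynomial in
$m_1,\dots,m_{n-1}$ without constant or linear terms. Hence
$N|\nabla a|^2=n^2+O(|m_1|+\dots+|m_{n-1}|)$, and the correction tends to zero in
probability by (A). It follows that $(p+n+1)M_p=pM_{p-1}+o(1)$, so that
$M_p\to p!\,(n+1)!/(p+n+1)!$. The averages of $a^p\bar a^q$ with $p\ne q$ vanish
by rotation invariance. As $a$ is bounded, its law in the ground state tends to
\begin{equation}
d\sigma=\frac{n+1}{\pi}\,(1-|a|^2)^n\,d^2a,\qquad|a|<1 .
\end{equation}
In particular, the collapsed profiles $|a|=1$ have probability zero.

Let $\varphi_{pq}$ be the disc polynomials. They are obtained by
orthonormalizing the monomials $a^p\bar a^q$ in $L^2(\sigma)$, in order of
increasing degree at fixed $p-q$. The vectors $\varphi_{pq}(a)\Phi_{00}$ are
then asymptotically orthonormal. By Eqs.~(\ref{select}) and (\ref{leak}),
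$\varphi_{pq}(a)\Phi_{00}$ lies within $O(1/N)$ of the span of the
$\Phi_{p-i,q-i}$ with $0\le i\le\min(p,q)$. Induction on $\min(p,q)$ gives, with
a suitable choice of the phases of the $\Phi_{pq}$,
\begin{equation}
\|\Phi_{pq}-\varphi_{pq}(a)\,\Phi_{00}\|\to0 .
\label{eigen}
\end{equation}
Define $U\varphi_{pq}=\Phi_{pq}$ for levels in the band, and $U\varphi_{pq}=0$
otherwise. Then $U$ is a partial isometry from $L^2(\sigma)$ onto the band. By
Eq.~(\ref{eigen}), in the state $U\phi$ the measure $\mu$ tends in law to
$\rho_a$, with $a$ distributed as $|\phi|^2d\sigma$. This holds first for
normalized polynomials $\phi$, and then for all normalized $\phi$ by
approximation.

The Hamiltonian for the parameter $a$ is built from
\begin{equation}
h=-2\partial_a\partial_{\bar a}+a^2\partial_a^2+\bar a^2\partial_{\bar a}^2
+(n+2)(a\partial_a+\bar a\partial_{\bar a}).
\end{equation}
This operator is symmetric on polynomials in $L^2(\sigma)$. In polar
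coordinates $a=Re^{i\theta}$ its quadratic form is
$\frac12\int[(1-R^2)|\partial_R\phi|^2+(1+R^{-2})|\partial_\theta\phi|^2]\,d\sigma$.
It maps $a^p\bar a^q$ to
$[p(p+n+1)+q(q+n+1)]a^p\bar a^q-2pq\,a^{p-1}\bar a^{q-1}$, so the $\varphi_{pq}$
are its eigenfunctions. Comparison with Eq.~(\ref{spacing}) shows that
$HU=U(E_{00}+n^2h/N)$ exactly.

We can also recover the one-body wave function $\sqrt{\rho_a}$. Let
$Y=(x_2,\dots,x_N)$, and factor the full wave function $\Psi=JU\phi$ as
$w_Y(x)u_Y(x)$, where $x=x_1$ and
$w_Y(x)=\prod_{j\ge2}d(x-x_j)^\alpha\ge2^{-n}$. Then
$\int|u_Y'|^2dx\,dY\le4^nQ/N\to0$. Thus the supremum of the deviation of $u_Y$
from its mean tends to zero in $L^2(dY)$.

Suppose now that the empirical measure of $Y$ tends to $\rho_a$ with $|a|<1$.
The Fourier series of $\log d$ shows that $\log w_Y\to-\log|e^{inx}-a|$ in
$L^2$. Moreover, $w_Y$ is bounded in $L^4$. To see this, cover the circle by
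finitely many arcs whose threefold enlargements have $\rho_a$-mass below
$1/(8n)$. On each arc, the particles outside the enlargement contribute a
bounded factor. By H\"older's inequality, the contribution of the others to
$\int w_Y^4$ is at most a constant times $\int d(x)^{-1/2}dx$. Hence $w_Y$
converges in $L^2$ to $|e^{inx}-a|^{-1}$, a multiple of $\sqrt{\rho_a}$. By
compactness this is uniform for $a$ in a compact part of the disc, and such a
part carries almost all of $|\phi|^2d\sigma$. So $\Psi$ is arbitrarily close in
norm to a function of $Y$ times $\sqrt{\rho_{a(Y)}(x)}$, where $a(Y)$ is the
$n$th moment of $Y$. Integration over $Y$ gives the one-body density matrix.

The limits just found are uniform on compact sets of $\phi$, because
$\|U\|\le1$. Every orbit of $e^{-ith}$ is periodic, and hence compact, because
$h$ has integer eigenvalues. We have therefore established our last result.

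{\em (D) Fix $n$, let $\alpha=-1/r$ and $N=nr$, and for normalized
$\phi\in L^2(\sigma)$ put $\phi_t=e^{-in^2th/N}\phi$. Then
$\Phi_t=e^{-itH}U\phi$ equals $e^{-itE_{00}}U\phi_t$. Let $\gamma_t$ be the
partial trace of $|J\Phi_t\rangle\langle J\Phi_t|$ over $N-1$ particles. As
$r\to\infty$, for every weakly continuous ${\cal O}$,}
\begin{gather}
\sup_{t\in\mathbb R}\Big|\langle\Phi_t,{\cal O}(\mu)\Phi_t\rangle
-\int{\cal O}(\rho_a)\,|\phi_t(a)|^2d\sigma\Big|\to0,\\
\sup_{t\in\mathbb R}\ {\rm Tr}\,\Big|\gamma_t
-\int|\sqrt{\rho_a}\rangle\langle\sqrt{\rho_a}|\;|\phi_t(a)|^2d\sigma\Big|\to0 .
\end{gather}

The band thus consists of superpositions of solitons. A single soliton is
obtained by letting $\phi$ concentrate at one point, sufficiently slowly as $N$
grows. For any profile in Eq.~(\ref{profiles}) and any $T_N=o(N)$, (B) and (D)
then give states whose measured density tends to that profile throughout
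$|t|\le T_N$. For fixed $\phi$, the parameters evolve on the time scale $N$. On
the circle, every band state returns exactly, up to a phase, at $t=2\pi N/n^2$.

To conclude, the number densities found here satisfy Eq.~(\ref{bs}), or its
periodic form, with $8g$ replaced by $2|\alpha|$. The ansatz of Ref.~\cite{bs}
thus gives the correct shapes. The charge of a lump, however, is
$1/|\alpha|\sim1/g$ rather than $1/(4g)$. To leading order this agrees with the
collective-field value $(\alpha-1)/\alpha$ of Ref.~\cite{sen}, continued to
negative $\alpha$. Our results depend on the boundary behaviour
$|x_i-x_j|^\alpha$ with $\alpha<0$, and (C) and (D) assume that $1/|\alpha|$ is
an integer. They say nothing about the solutions of Eq.~(\ref{bs}) with
negative charge, which cannot be particle densities.

\end{document}
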